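\documentclass[3p,preprint]{elsarticle}
\usepackage{amsmath,amssymb}
\newcommand{\kap}{\varkappa}
\newcommand{\sprod}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\tr}{tr}
\begin{document}
\begin{frontmatter}
\title{Classification of supersymmetric Wilson loops in ABJ(M) theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the supersymmetry conditions for Wilson loops in ${\cal N}=6$ Chern-Simons-matter theory without restricting the contour, the supercharge, or the scalar and fermionic couplings of the $U(N_1|N_2)$ superconnection. Apart from circles and lines there are exactly two classes, and we give both in closed form. In the first the contour is an orbit of a one-parameter group of conformal transformations. In the second it is arbitrary, and the couplings contain six or seven free functions. This class includes the two known families of general shape, and a new 1/12 BPS loop for every curve on $S^3$. A non-circular loop is at most 1/6 BPS, and at most 1/12 BPS unless it follows a conformal orbit. Both bounds are attained, the first by torus knots that share all the supercharges of the latitude.
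\end{abstract}
\begin{keyword}
Wilson loops \sep ABJ(M) theories \sep Superconformal symmetry
\end{keyword}
\end{frontmatter}

\section{Introduction and results}

BPS Wilson loops are among the few observables of the $U(N_1)\times U(N_2)$ ABJ(M) theories \cite{ABJM,ABJ} that can be followed from weak coupling to the string regime. The first examples coupled only to bosons and preserved four of the 24 supercharges \cite{bos}. Drukker and Trancanelli reached twelve by combining the gauge fields, the scalar bilinears and the fermions into a superconnection, whose variation is a super-gauge transformation \cite{DT,LL}. All these operators run along a line or a circle.

In ${\cal N}=4$ super Yang-Mills theory one can do much better. There are BPS couplings for any curve in flat space \cite{Zarembo} and for any curve on $S^3$ \cite{DGRT}. Dymarsky and Pestun then classified all the possibilities, according to whether or not the vector field generated by the square of the supercharge vanishes \cite{DP} (see also \cite{CGS}).

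Three-dimensional loops of general shape were found by Cardinali, Griguolo, Martelloni and Seminara \cite{CGMS}. Assuming a local $U(1)\times SU(3)$ R-symmetry and guessing the form of the couplings, they obtained two 1/12 BPS families. One lives in $\mathbb{R}^3$ and was examined further in \cite{Kim}. The other is confined to $S^2$ and contains the 1/6 BPS latitude \cite{lat}, for which a matrix model is available \cite{mm}. To our knowledge they are still the only known families of general shape; see \cite{roadmap} for a review. Later systematic work enlarged the couplings but kept the line or the circle \cite{OWZ,hyper,hyper2,bosclass,Kong}. Apart from the classification of bosonic circles in ${\cal N}=4$ Chern-Simons-matter theories \cite{bosclass}, it fixes the supercharges in advance or deforms known operators, so it does not decide whether anything has been missed. Other contours are mentioned as an open direction in \cite{hyper2}.

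In this letter we carry out the classification. We call a curve \emph{circular} if it is contained in a circle or a line, and a \emph{conformal orbit} if it is contained in an orbit of a one-parameter subgroup of $SO(4,1)$. Let $v$ be the conformal Killing vector generated by the square of a supercharge. For a smooth, connected, non-circular contour $\Gamma$ we prove the following.
\begin{enumerate}
\item[(1)] A supercharge with $v\not\equiv0$ is preserved if and only if $\Gamma$ is an orbit of $v$, rescaled to be real, and the couplings are those in \eqref{orbit}. They depend on eight constants. Every conformal orbit occurs.
\item[(2)] A supercharge with $v\equiv0$ can be preserved only if it has the form \eqref{U}, governed by a $2\times2$ matrix $U(x)$. The contour is then free. Wherever $\det U\neq0$ the general solution is \eqref{genM}--\eqref{genl}, with six or seven arbitrary functions.
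\item[(3)] If the scalar coupling is hermitian and $\Gamma$ is not a conformal orbit, the loop belongs, up to conformal and R-symmetry transformations, to a flat family or to the family \eqref{S3} of arbitrary curves on $S^3$ (or its mirror image). The two families of \cite{CGMS} are special cases. Loops with a hermitian scalar coupling and no fermions do not exist on any non-circular contour.
\item[(4)] The loop preserves at most four supercharges, and at most two if $\Gamma$ is not a conformal orbit. Both bounds are sharp. For every torus knot type there is a loop that preserves the same four supercharges as a latitude.
\end{enumerate}
Circular contours have additional degenerate branches, which we treat in \ref{app:circle}.

The division according to $v$ is borrowed from \cite{DP}. The new difficulty is that the fermionic couplings obey differential equations. We first solve the algebraic conditions pointwise, and then use a second-order equation satisfied by conformal Killing spinors along any curve to see which solutions survive. The analysis is classical, and we compute no expectation values. It covers the general superconnection of dimension one with one block for each gauge group. Larger supermatrices, such as the one needed for the 1/3 BPS line \cite{DK}, are not considered.

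\section{Supersymmetry conditions for general couplings}

Let $s$ be the arc length, $t=\dot x$ and $\gamma_t=t\cdot\gamma$. After absorbing $\sqrt{2\pi/k}$ in the matter fields, the superconnection is
\begin{equation}\label{L}
\mathcal L=\begin{pmatrix} i\,t^\mu A_\mu+M^I{}_J\,C_I\bar C^J & \eta_I\bar\psi^I\\ \psi_I\bar\eta^I & i\,t^\mu\hat A_\mu+\hat M^I{}_J\,\bar C^JC_I\end{pmatrix}.
\end{equation}
The matrices $M,\hat M$ and the commuting spinors $\eta_I,\bar\eta^I$ are arbitrary smooth complex functions of $s$. Field-independent diagonal terms add nothing, since a diagonal transformation trades them for a rescaling of $\eta$ and $\bar\eta$. We take $N_1,N_2\geq2$, so that differently ordered monomials are independent.

Write $\delta=\varsigma Q$, where $\varsigma$ is a Grassmann constant and $Q$ is given in \ref{app:susy}. As in \cite{DT,LL,CGMS}, the supercharge is said to be preserved if
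\begin{equation}\label{bps}
\delta\mathcal L=\dot G+[\mathcal L,G],\qquad G=\varsigma\begin{pmatrix}0&h^IC_I\\ i\,m_I\bar C^I&0\end{pmatrix}
\end{equation}
for some $h(s)$ and $m(s)$. No other local $G$ is possible: $\delta\mathcal L$ has dimension at most $3/2$, so $G$ has dimension at most $1/2$, and statistics and gauge covariance fix the rest.

\subsection{Killing spinors along a curve}

The parameter of $Q$ is a commuting conformal Killing spinor, which we write as a row,
\begin{equation}
\Theta^{IJ}=\theta^{IJ}+\epsilon^{IJ}\,x\cdot\gamma .
\end{equation}
It takes values in the space $\mathbb C^6$ of antisymmetric $4\times4$ matrices. On this space we use
\begin{equation}\label{cliff}
\tilde X_{KL}=\tfrac12\varepsilon_{IJKL}X^{IJ},\qquad \sprod XY=\tfrac12X^{IJ}\tilde Y_{IJ},\qquad X\tilde Y+Y\tilde X=-\sprod XY\,\mathbf 1 .
\end{equation}
A non-zero null $X$ has the form $y\wedge z\equiv yz^T-zy^T$. Its image is the plane spanned by $y$ and $z$, which is also the kernel of $\tilde X$. Two such planes are complementary exactly when $\sprod XY\neq0$.

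Along $\Gamma$ choose columns $u_\pm$ with $\gamma_tu_\pm=\pm u_\pm$ and $(u_+,u_-)\in SU(2)$. Their phase can be fixed so that
\begin{equation}
\dot u_+=\kap\,u_-,\qquad \dot u_-=-\bar\kap\,u_+ .
\end{equation}
Then $2\kap$ is the curvature vector $\dot t$, written as a complex number in a parallel normal frame. An arc is circular precisely when $\kap$ is constant. We denote by $\Gamma_*$ the open part of $\Gamma$ where $\dot\kap\neq0$.

For any row spinor put $\xi_\pm=\xi u_\pm$, and set $a=\Theta_+$, $b=\Theta_-$. Differentiation gives
\begin{align}
\dot a&=\epsilon_++\kap\, b, & \dot b&=-\epsilon_--\bar\kap\, a,\label{first}\\
\ddot a&=-|\kap|^2a+\dot\kap\, b, & \ddot b&=-|\kap|^2b-\dot{\bar\kap}\,a.\label{second}
\end{align}
The same equations hold for the components of any conformal Killing spinor. A non-zero one vanishes at no more than one point of $\mathbb R^3$, so \eqref{second} implies:
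\begin{itemize}
\item[(A)] \emph{If $\xi$ is a non-zero conformal Killing spinor, neither $\xi_+$ nor $\xi_-$ vanishes on an arc of $\Gamma_*$.}
\end{itemize}

The conformal Killing vector of $Q^2$ is, up to normalization, $v^\mu=\frac14\Theta^{IJ}\gamma^\mu\tilde\Theta_{IJ}$. Its two transverse components are proportional to $\sprod aa$ and $\sprod bb$, and its tangential component is
\begin{equation}
\beta\equiv v\cdot t=\sprod ab .
\end{equation}
The ten parameters of $v$ are equivalent to the ten scalar products of the vectors $\theta^\alpha,\epsilon^\alpha\in\mathbb C^6$. Any symmetric $4\times4$ matrix is such a Gram matrix, so every complex conformal Killing vector arises in this way. Moreover $v\equiv0$ exactly when the span of these vectors, which is also the span of $a,b,\dot a,\dot b$, is totally null. Our second tool is:
\begin{itemize}
\item[(B)] \emph{Let $\Gamma$ be non-circular, and let a complex conformal Killing vector $v\not\equiv0$ be tangent to it along $\Gamma_*$. Then $\Gamma_*=\Gamma$ and $v$ has no zero on $\Gamma$. The vector is unique up to a factor and can be taken real, so $\Gamma$ is a conformal orbit.}
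\end{itemize}
To see this, differentiate $\sprod aa=\sprod bb=0$ three times on a component of $\Gamma_*$, using \eqref{second}. One finds $\sprod a{\dot a}=\sprod b{\dot b}=0$ and
\begin{equation}\label{gram}
\sprod{\dot a}{\dot a}=-\dot\kap\beta,\quad \sprod{\dot b}{\dot b}=\dot{\bar\kap}\beta,\qquad
\partial_s(\dot\kap\beta)=-2\dot\kap\sprod{\dot a}b,\quad \partial_s(\dot{\bar\kap}\beta)=-2\dot{\bar\kap}\sprod a{\dot b}.
\end{equation}
Dividing the last two equations by $\dot\kap$ and $\dot{\bar\kap}$ and adding them shows that $|\dot\kap|^{1/2}\beta$ is constant. If the constant were zero, all the products in \eqref{gram} would vanish. So would $\sprod{\dot a}{\dot b}=\partial_s\sprod{\dot a}b-\sprod{\ddot a}b$, and we would have $v\equiv0$. Since $\beta$ is continuous, $\dot\kap$ cannot tend to zero at a point of $\Gamma$, and the component is the whole contour. The constant is an injective linear function of $v$, so the tangent conformal Killing vectors form a one-dimensional space. This space is closed under complex conjugation, which completes the proof.

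\subsection{The equations}

Parametrize the fermionic couplings by two covectors $p,p'$ and two vectors $q,q'$,
\begin{equation}\label{pq}
\eta_+=ip,\qquad\eta_-=-ip',\qquad\bar\eta_-=q,\qquad\bar\eta_+=-q'.
\end{equation}
Thus $\mathcal L_{12}=i(p\cdot\bar\psi_-+p'\cdot\bar\psi_+)$ and $\mathcal L_{21}=q\cdot\psi_++q'\cdot\psi_-$. Dots and transposes refer to $SU(4)$ indices. With $D,\bar D$ the two transverse derivatives, the rules of \ref{app:susy} give
\begin{align*}
Q\mathcal L_{11}&=C^T\big[(M-1)a\,\psi_--(M+1)b\,\psi_+\big]-\big[\bar\psi_-^T\,\tilde a(M+1)-\bar\psi_+^T\,\tilde b(M-1)\big]\bar C,\\
Q\mathcal L_{12}&=-ap\cdot\bar DC-bp'\cdot DC+(bp-ap')\cdot D_tC-(\epsilon_-p+\epsilon_+p')\cdot C+T^{IJ}_K\,C_I\bar C^KC_J,\\
-iQ\mathcal L_{21}&=\tilde bq\cdot D\bar C+\tilde aq'\cdot\bar D\bar C+(\tilde aq-\tilde bq')\cdot D_t\bar C+(\tilde\epsilon_+q+\tilde\epsilon_-q')\cdot\bar C+\tilde T_{IJ}^K\,\bar C^IC_K\bar C^J.
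\end{align*}
The tensors $T$ and $\tilde T$, contracted with a vector $z^K$ and a covector $\zeta_K$, are the right-hand sides of \eqref{E4} and \eqref{E5} below. By \eqref{bps} these three expressions must equal, respectively,
\begin{align*}
&(p\cdot\bar\psi_-+p'\cdot\bar\psi_+)\,m\cdot\bar C-h\cdot C\,(q\cdot\psi_++q'\cdot\psi_-),\\
&h\cdot D_tC+\dot h\cdot C+(M^I{}_Kh^J-h^I\hat M^J{}_K)\,C_I\bar C^KC_J,\\
&m\cdot D_t\bar C+\dot m\cdot\bar C+(\hat M^K{}_Im_J-m_IM^K{}_J)\,\bar C^IC_K\bar C^J .
\end{align*}
The block $\mathcal L_{22}$ repeats the first condition with $\hat M$ in place of $M$. Comparing coefficients, we find that \eqref{bps} is equivalent to
\begin{subequations}\label{E}
\begin{gather}
ap=bp'=0,\qquad\tilde bq=\tilde aq'=0,\qquad h=bp-ap',\qquad m=\tilde aq-\tilde bq',\label{E1}\\
(M-1)a=-hq'^T,\qquad(M+1)b=hq^T,\label{E2}\\
(M^T-1)\tilde b=-mp'^T,\qquad(M^T+1)\tilde a=mp^T,\label{E3}\\
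Mz\,h^T-h\,(\hat Mz)^T=z\wedge(bp+ap')+2(p\cdot z)\,b+2(p'\cdot z)\,a,\label{E4}\\
\hat M^T\zeta\,m^T-m\,(M^T\zeta)^T=\zeta\wedge(\tilde aq+\tilde bq')+2(\zeta\cdot q)\,\tilde a+2(\zeta\cdot q')\,\tilde b,\label{E5}\\
\dot h=-\epsilon_-p-\epsilon_+p',\qquad\dot m=\tilde\epsilon_+q+\tilde\epsilon_-q'.\label{E6}
\end{gather}
\end{subequations}
Here $z$ and $\zeta$ are arbitrary, and \eqref{E2}, \eqref{E3} also hold for $\hat M$. Using \eqref{first} and \eqref{E1}, the last line can be replaced by
\begin{equation}\label{ode}
b\dot p=a\dot p',\qquad\tilde a\dot q=\tilde b\dot q' .
\end{equation}
For $p'=q'=0$, $p\cdot q=2$ and $M=\hat M=1-qp^T$, eqs.~\eqref{E1} and \eqref{ode} are the conditions of \cite{CGMS}. In general the algebraic equations are invariant under the duality
\begin{equation}\label{dual}
(a,b,p,p',h,M,\hat M)\longleftrightarrow(\tilde b,\tilde a,q,q',m,\hat M^T,M^T).
\end{equation}

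Two consequences are immediate. Suppose that $\sprod aa\neq0$. Then $a$ and $\tilde a$ are invertible, so $p=q'=0$. Now \eqref{E2} gives $M=1$ while \eqref{E3} gives $M=-1$. The same contradiction arises for $b$. Hence $a$ and $b$ are null, that is, \emph{$v$ is tangent to the contour}. Suppose next that $a$ and $b$ are non-zero and parallel. Then $h=0$, and \eqref{E2} requires both $Ma=a$ and $Ma=-a$. Each point of $\Gamma$ is therefore of one of three types:
\[
\text{I}:\ \beta\neq0;\qquad\quad\text{II}:\ \beta=0\ \text{with $a,b$ independent};\qquad\quad\text{III}:\ a=0\ \text{or}\ b=0 .
\]
Let $\Gamma$ be non-circular. If $v\not\equiv0$, then by (B) all its points are of type I. If $v\equiv0$, then by (A) the points of type II are open and dense in $\Gamma_*$. We treat the two cases in turn.

\section{Supersymmetric Wilson loops on conformal orbits}\label{sec:orbit}

At a point of type I the images of $a$ and $b$ are complementary planes, with projectors $\Pi_a=-a\tilde b/\beta$ and $\Pi_b=-b\tilde a/\beta$. Eq.~\eqref{E1} leaves $h$ and $m$ free and is equivalent to
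\begin{equation}\label{Ipq}
p=-\tilde ah/\beta,\qquad p'=\tilde bh/\beta,\qquad q=-bm/\beta,\qquad q'=am/\beta .
\end{equation}
Eq.~\eqref{E2} fixes the scalar couplings on both planes,
\begin{equation}\label{IM}
M=\hat M=\Pi_a-\Pi_b+hm^T/\beta ,
\end{equation}
and this also solves \eqref{E3}. The left-hand side of \eqref{E4} is now $(\Pi_az-\Pi_bz)\wedge(bp-ap')$. It equals the right-hand side because $\Pi_bz\wedge bp=-(p\cdot z)\,b$ and $\Pi_az\wedge ap'=-(p'\cdot z)\,a$. Eq.~\eqref{E5} follows by the duality \eqref{dual}.

It remains to integrate \eqref{E6}. From \eqref{first} we have $\dot\beta=\sprod{\epsilon_+}b-\sprod a{\epsilon_-}$, and with \eqref{cliff} the equations become
\begin{equation}
\beta\dot h=Kh,\qquad\beta\dot m^T=m^T(\dot\beta-K),\qquad K=\epsilon_-\tilde a-\epsilon_+\tilde b=-\epsilon\tilde\Theta,\qquad\tr K=2\dot\beta .
\end{equation}
In $\epsilon\tilde\Theta$ both the spinor product and the matrix product are understood. Its $x$-dependent part is symmetric in the spinor indices of $\epsilon$ and $\tilde\epsilon$, so by \eqref{cliff} it is a multiple of the identity. Therefore $K=R+\dot\beta/2$, where the constant matrix $R$ is the traceless part of $-\epsilon\tilde\theta$. Introduce the flow parameter of $v$, $d\tau=ds/\beta$. Then $h=\sqrt\beta\,e^{\tau R}h_0$ and $m=\sqrt\beta\,e^{-\tau R^T}m_0$, and the general solution is
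\begin{equation}\label{orbit}
M=\hat M=-\frac{\Theta\tilde\Theta}{\beta}+e^{\tau R}h_0m_0^Te^{-\tau R},\qquad
\eta=-\frac{i}{\sqrt\beta}\,\tilde\Theta\,e^{\tau R}h_0,\qquad
\bar\eta=-\frac1{\sqrt\beta}\,\Theta\,e^{-\tau R^T}m_0 ,
\end{equation}
with arbitrary constants $h_0,m_0\in\mathbb C^4$. Every $v$ comes from some supercharge, so statement (1) is proved. Up to conformal transformations, the non-circular contours are helices, conical or planar logarithmic spirals, and curves winding uniformly on a torus in $S^3$. On a circle, \eqref{orbit} has the familiar structure of a fermionic deformation of a bosonic loop \cite{OWZ,roadmap,hyper}.

The bosonic loops have $h_0=m_0=0$. For them $M$ is hermitian exactly when the two planes are orthogonal. This means $\tilde b=c\,a^*$, where $c$ is a non-vanishing function and the star denotes complex conjugation. It follows that $\beta=\frac c2\sum|a^{IJ}|^2$ and $\sprod{\dot b}{\dot b}=c^2\sprod{\dot a}{\dot a}^*$. Inserting this in \eqref{gram} gives $\dot{\bar\kap}\,\beta\,(1+|c|^2)=0$, so the contour is circular. We shall see that type II always requires fermions, and the last assertion of (3) follows.

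\section{Supersymmetric Wilson loops of arbitrary shape}\label{sec:arb}

On an arc of type II the planes of $a$ and $b$ meet in a line. We can choose a moving frame $e_A$ of unit determinant, with dual frame $e^A$, such that
\begin{equation}
a=e_1\wedge e_3,\qquad b=e_2\wedge e_3,\qquad\tilde a=e^4\wedge e^2,\qquad\tilde b=e^1\wedge e^4 .
\end{equation}
By \eqref{E1} the only non-zero components of the couplings are $p_2,p_4$; $p'_1,p'_4$; $q^2,q^3$; $q'^1,q'^3$. In addition $h=\lambda e_3$, with $\lambda=p'_1-p_2$, and $m=(q^2+q'^1)e^4$. Eq.~\eqref{E2} contains the two relations $(M-1)e_3=\lambda q'^1e_3$ and $(M+1)e_3=-\lambda q^2e_3$. Their difference shows that $\lambda\neq0$ and
\begin{equation}\label{hm}
h=\lambda\,e_3,\qquad m=-\frac2\lambda\,e^4 .
\end{equation}
In particular the fermionic couplings cannot vanish. The remaining components of \eqref{E2} and \eqref{E3} say that
\begin{gather}
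Me_1=e_1+y_1e_3,\quad Me_2=-e_2+y_2e_3,\quad Me_3=\ell_3e_3,\quad Me_4=\ell_4e_4+y_3e_1+y_4e_2+y_5e_3,\label{IIM}\\
p=\frac\lambda2(M^T-\ell_4)e^2,\quad p'=\frac\lambda2(M^T-\ell_4)e^1,\quad q=\frac1\lambda(M-\ell_3)e_2,\quad q'=-\frac1\lambda(M-\ell_3)e_1,\label{IIpq}
\end{gather}
where $\ell_3,\ell_4,y_1,\dots,y_5$ are free. Since $h\neq0$, the symmetric part of \eqref{E4} gives $\hat M=M$. Using $bp+ap'=\lambda\ell_4e_3$, its antisymmetric part reads
\[
\big[\lambda(M-\ell_4)z-2(p'\cdot z)\,e_1-2(p\cdot z)\,e_2\big]\wedge e_3=0,
\]
which holds by \eqref{IIM} and \eqref{IIpq}. Again \eqref{E5} follows by duality.

Write $\dot e_A=\omega^B_A\,e_B$. The six non-trivial components of \eqref{ode} are
\begin{subequations}\label{IIode}
\begin{gather}
(1-\ell_4)\omega^1_3=-y_3\omega^4_3,\quad(1+\ell_4)\omega^2_3=y_4\omega^4_3,\quad(1-\ell_3)\omega^4_1=-y_1\omega^4_3,\quad(1+\ell_3)\omega^4_2=y_2\omega^4_3,\label{IIa}\\
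2\dot\lambda/\lambda=(1-\ell_4)\omega^1_1+(1+\ell_4)\omega^2_2+y_3\omega^4_1-y_4\omega^4_2,\label{IIb}\\
2\dot\lambda/\lambda=(1-\ell_3)\omega^1_1+(1+\ell_3)\omega^2_2+y_1\omega^1_3-y_2\omega^2_3 .\label{IIc}
\end{gather}
\end{subequations}

We now take $v\equiv0$ and an arc of type II inside $\Gamma_*$, and determine the supercharge. Let $P$ be the span of $a$ and $b$. Modulo $P$,
\[
\dot a\equiv\omega^4_1\,e_4\wedge e_3+\omega^2_3\,e_1\wedge e_2+\omega^4_3\,e_1\wedge e_4,\qquad
\dot b\equiv\omega^4_2\,e_4\wedge e_3-\omega^1_3\,e_1\wedge e_2+\omega^4_3\,e_2\wedge e_4 .
\]
The span of $a,b,\dot a,\dot b$ is totally null. Hence $\omega^4_3=\sprod{\dot a}b=0$, and the two classes above are either both multiples of $e_4\wedge e_3$ or both multiples of $e_1\wedge e_2$. On the other hand \eqref{IIa} now implies $\omega^1_3\omega^2_3=\omega^4_1\omega^4_2=0$. So at each point at least one of $\dot a,\dot b$ lies in $P$.

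Suppose that $\dot b\notin P$ on a subarc, so that $\dot a=c_1a+c_2b$ there. By \eqref{second} we have $\ddot a\in P$, which forces $c_2=0$. But then $\ddot a$ is parallel to $a$, contradicting $\dot\kap\neq0$. The case $\dot a\notin P$ is excluded in the same way. We conclude that $\theta^\alpha$ and $\epsilon^\alpha$ span the totally null plane $P$, which is therefore constant. After an $SU(4)$ rotation it is spanned by $E_1\wedge E_3$ and $E_2\wedge E_3$, where $E_I$ is the standard basis. The only non-zero components of the supercharge are then
\begin{equation}\label{U}
\Theta^{j3}=-\Theta^{3j}=U^j\quad(j=1,2),\qquad U(x)=U_0+U_1\,x\cdot\gamma ,
\end{equation}
where $U^j$ is the $j$-th row of the $2\times2$ matrix $U$.

Conversely, take any such $U$ and define
\begin{equation}
f=\det U,\qquad\Omega=\tr\big(\adj(U)\,U_1\big),
\end{equation}
with $\adj$ the adjugate. The quantity $\Omega=\tr(\adj(U_1)U)$ is constant, since $\tr\gamma^\mu=0$. On \emph{any} curve, the points with $f\neq0$ are of type II. A frame is $e_1=U^j_+E_j$, $e_2=U^j_-E_j$, $e_3=E_3$, $e_4=E_4/f$. All the $\omega$'s in \eqref{IIa} vanish, while \eqref{first} gives
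\[
\omega^1_1+\omega^2_2=\dot f/f,\qquad\omega^1_1-\omega^2_2=\tr(U^{-1}U_1)=\Omega/f .
\]
We return to the constant basis, in which $e^1_j=\varepsilon_{jk}U^k_-/f$ and $e^2_j=-\varepsilon_{jk}U^k_+/f$ with $\varepsilon_{12}=1$. In blocks $(j,3,4)$, the general solution is
\begin{gather}
M=\hat M=\begin{pmatrix}U\gamma_tU^{-1}&0&*\\ *&\ell_3&*\\0&0&\ell_4\end{pmatrix},\qquad\Omega\,(\ell_3-\ell_4)=0,\label{genM}\\
\eta_I=-\frac{i\lambda}{2f}\,\varepsilon_{jk}\,(M-\ell_4)^j{}_I\,U^k,\qquad\bar\eta^I=\frac1\lambda\,(M-\ell_3)^I{}_j\,U^j,\label{geneta}\\
\lambda=\lambda_0\exp\int^s\frac{\dot f-\Omega\,\ell_4}{2f}\,ds .\label{genl}
\end{gather}
The stars stand for five arbitrary functions. Together with $\ell_3$ and $\ell_4$, this makes seven free functions if $\Omega=0$ and six otherwise. Statement (2) is proved. On the circle, free functions associated with nilpotent supercharges were noticed in \cite{hyper2}.

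A zero of $f$ on the contour is a point of type III. If it is a limit of points with $f\neq0$, the only further condition is that the couplings extend smoothly. An arc on which $f$ vanishes identically is circular by (A), and is covered by \ref{app:circle}.

When the starred entries vanish and $\ell_3=\ell_4$, the loop is invariant under the $SU(2)$ acting on the indices $3,4$. It then also preserves $\Theta^{j4}=U^j$, and is at least 1/12 BPS.

\subsection{Hermitian couplings and loops on $S^3$}

The matrix \eqref{genM} is hermitian when the starred entries vanish, $\ell_3$ and $\ell_4$ are real, and $U^\dagger U$ commutes with $\gamma_t$. The traceless part of $U^\dagger U$ is $w\cdot\gamma$, where $w$ is a bilinear in conformal Killing spinors and hence a conformal Killing vector. The last condition makes $w$ tangent to the contour. If $\Gamma$ is not a conformal orbit, (B) requires $w\equiv0$.

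Place the origin at a point with $f\neq0$. Then $U_0$ is a multiple of a unitary matrix, and an R-symmetry rotation and a rescaling of $\Theta$ set $U_0=1$. Write $U_1=c_0+c\cdot\gamma$. The part of $w$ linear in $x$ is $2(\mathrm{Re}\,c_0\;x-\mathrm{Im}\,c\times x)$, so $c_0$ is imaginary and $c$ is real. Either $U=1$, or $U_1$ is a non-zero multiple of a unitary matrix and
\[
U=U_1\big[(x-x_0)\cdot\gamma+i\rho\big]
\]
with $x_0$ and $\rho$ real. For $\rho=0$, a conformal map sending $x_0$ to infinity makes $U$ constant. For $\rho\neq0$ we translate and dilate. The possibilities are thus
\begin{equation}
U=1\qquad\text{and}\qquad U=1\mp i\,x\cdot\gamma ,
\end{equation}
and the proof of (3) is complete. The first is the flat family, which for $\ell_3=\ell_4=\pm1$ reduces to the Zarembo-like loops of \cite{CGMS}.

The other two are mirror images, and we take the upper sign. Here $f=1+x^2$ and $\Omega=-2i$, so that $\ell_3=\ell_4\equiv\ell(s)$. The stereographic map $g=(1-i\,x\cdot\gamma)(1+i\,x\cdot\gamma)^{-1}$ takes values in the unit sphere $S^3=SU(2)$, whose line element is $d\sigma=2\,ds/f$. Since $dg\,g^{-1}=-\frac{2i}f\,U\,dx\cdot\gamma\,U^{-1}$, the non-zero couplings are
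\begin{equation}\label{S3}
\begin{gathered}
M=\hat M=\begin{pmatrix}i\,\dfrac{dg}{d\sigma}\,g^{-1}&0\\0&\ell\,\mathbf 1_2\end{pmatrix},\qquad\varphi=\frac12\int\ell\,d\sigma,\\
\eta_j=\frac{i\,e^{i\varphi}}{\sqrt{2f}}\,\varepsilon_{jk}\,U^k(\gamma_t+\ell),\qquad
\bar\eta^j=\frac{e^{-i\varphi}}{\sqrt{2f}}\,U^j(\gamma_t-\ell).
\end{gathered}
\end{equation}
They preserve two supercharges for every curve on $S^3$ and every function $\ell$. The scalars couple to the invariant one-forms of $SU(2)$, as in the four-dimensional loops of \cite{DGRT}.

To recover the second family of \cite{CGMS}, set $\ell=\pm1$, confine the curve to $|x|=\tan\alpha$ and rescale this sphere to unit radius. Then $U\propto\cos\alpha-i\sin\alpha\,x\cdot\gamma$ and $d\sigma=\sin2\alpha\,ds$, which reproduces their couplings, including the phase $e^{\frac i2\ell s\sin2\alpha}$. That $\alpha$ gives the position of an $S^2$ inside $S^3$ was remarked in \cite{lat}. We now see that the curve is free to leave this $S^2$, and that the phase measures its length on $S^3$. The value $\ell=0$ is also special. All couplings are then linear in $\dot x$, so $\mathcal L\,ds$ is the pull-back of a one-form, like the supergroup connection of the topologically twisted theories in \cite{KS}.

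\subsection{Closed contours}

Let $\Gamma$ have length $L$, and define the holonomy by $\dot{\mathcal W}=\mathcal W\mathcal L$, $\mathcal W(0)=1$. Eq.~\eqref{bps} integrates to $\delta\mathcal W(L)=\mathcal W(L)G(L)-G(0)\mathcal W(L)$. We use the twist matrix introduced in \cite{CGMS}. Suppose that after one turn $M$ and $\hat M$ return to themselves, while $\eta\to\Lambda\eta$ and $\bar\eta\to\Lambda^{-1}\bar\eta$. The same factors then multiply $h^I=-i\Theta^{IJ}\gamma_t\eta_J$ and $m_I=\tilde\Theta_{IJ}\gamma_t\bar\eta^J$. Hence
\begin{equation}
G(L)\,\mathcal T=\mathcal T\,G(0),\qquad\mathcal T=\mathrm{diag}\big(\Lambda^{1/2},\Lambda^{-1/2}\big),\qquad\delta\,\mathrm{STr}\big(\mathcal W(L)\,\mathcal T\big)=0 .
\end{equation}
For \eqref{genM}--\eqref{genl} it suffices to take the free functions periodic, and $\Lambda=\lambda(L)/\lambda(0)$. On $S^3$ this is $\Lambda=\exp\frac i2\oint\ell\,d\sigma$. For a closed orbit \eqref{orbit} of period $\tau_0$, the condition is $e^{\tau_0R}h_0=\Lambda h_0$ and $m_0^Te^{\tau_0R}=\Lambda m_0^T$.

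\subsection{An example: 1/6 BPS torus knots}\label{sec:knot}

Take \eqref{S3} with $\ell=1$, so that $p'=q'=0$. Each of the equations \eqref{E1}--\eqref{E5} and \eqref{ode} is then linear in $a$ alone or in $b$ alone, and contains no derivative of them. A second matrix $U'$ of the form \eqref{U} therefore defines a preserved supercharge whenever $U'u_\pm$ is proportional to $Uu_\pm$ along the curve. This happens when $\adj(U)U'$ commutes with $\gamma_t$. For $0<r<1$ choose $U'=\gamma_3(r^2-i\,x\cdot\gamma)$, which gives
\begin{equation}
\adj(U)\,U'=i(r^2-1)x_3+w\cdot\gamma,\qquad w=(1+r^2)\,\hat z\times x+(r^2-x^2)\,\hat z+2x_3\,x ,
\end{equation}
with $\hat z$ the unit vector along $x_3$. On every orbit of $w$ the loop thus preserves four supercharges: $\Theta^{j3}$ and $\Theta^{j4}$ can be independent combinations of $U^j$ and $U'^j$.

In cylindrical coordinates $(\varrho,\phi,x_3)$, with $Z=x_3+i\varrho$, the flow of $w$ is $dZ/d\tau=r^2+Z^2$ and $d\phi/d\tau=1+r^2$. Its orbits away from the axis are
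\begin{equation}\label{knot}
x_3+i\varrho=ir\,\frac{1+c\,e^{i\nu\phi}}{1-c\,e^{i\nu\phi}},\qquad\nu=\frac{2r}{1+r^2},\qquad|c|<1 .
\end{equation}
For $c=0$ we obtain a circle of length $2\pi\nu$ on $S^3$. The operator is the fermionic latitude with parameter $\nu$, which preserves exactly four supercharges \cite{lat}. For $c\neq0$ and $\nu=n_1/n_2$ in lowest terms, \eqref{knot} is an $(n_1,n_2)$ torus knot with the same four supercharges. Knotted BPS loops were known in ${\cal N}=2$ theories on squashed spheres \cite{Tanaka}. Here they occur in flat space or on the round sphere.

\section{The number of supercharges}

Fix a non-circular loop. The equations \eqref{E} are linear in $\Theta$, so the preserved supercharges form a vector space $\mathcal S$. Call $\Theta$ \emph{null} if its vector $v$ vanishes identically. If $\Gamma$ is not a conformal orbit, all of $\mathcal S$ is null by (B). Otherwise $v=B(\Theta)\,v_0$, with $v_0$ fixed and $B$ a quadratic form on $\mathcal S$.

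We regard $h_\Theta$ and $m_\Theta$ as functions on $\Gamma_*$. They depend linearly on $\Theta$. By section~\ref{sec:arb}, for a non-zero null $\Theta$ each of them is a non-zero function times a constant vector. We call these vectors $n_\Theta$ and $n^*_\Theta$; in the basis of \eqref{U} they are $E_3$ and $E^4$. They have two properties.

(a) \emph{The $n_\Theta$ span at most two dimensions, and so do the $n^*_\Theta$.} Every $n_\Theta$ is annihilated by $p$ and $p'$. If they spanned three or more dimensions, $p$ and $p'$ would be multiples of one constant covector $c$. Pick a non-zero null $\Theta$. As $h\neq0$, on some arc of $\Gamma_*$ either $bp\neq0$ or $ap'\neq0$. In the first case $bc\neq0=ac$, and in the second $ac\neq0=bc$. Both contradict (A), applied to the spinors $\Theta^{IJ}c_J$. The argument for $n^*_\Theta$ is dual.

(b) \emph{The null supercharges with given directions $n$ and $n^*$ span at most two dimensions.} They all have the form \eqref{U} in one basis. Fix a non-zero one, $U$. For any other $U'$, eq.~\eqref{genM} gives $U\gamma_tU^{-1}=U'\gamma_tU'^{-1}$. So the traceless part of $\adj(U)U'$ defines a conformal Killing vector tangent to $\Gamma_*$, and by (B) this linear function of $U'$ has rank at most one. In its kernel $U'=\chi(x)U$ for a scalar $\chi$. Differentiating gives $\partial_\mu\chi\,\mathbf 1=U^{-1}(U'_1-\chi U_1)\gamma_\mu$ for $\mu=1,2,3$, which is possible only if both sides vanish. The kernel is therefore one-dimensional.

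We also use an elementary fact: in a linear space of tensors of rank at most one, all elements share their first factor or all share their second factor. Apply it to a subspace $\mathcal N\subset\mathcal S$ consisting of null supercharges, on which $\Theta\mapsto h_\Theta$ and $\Theta\mapsto m_\Theta$ are injective. If the $h_\Theta$, or the $m_\Theta$, share the function, then $\dim\mathcal N\leq2$ by (a). Otherwise both $n$ and $n^*$ are common, and $\dim\mathcal N\leq2$ by (b). This proves the bound for contours that are not conformal orbits.

On an orbit, suppose that $\mathcal S$ has a five-dimensional subspace $\mathcal S'$. The form $B$ must be non-degenerate on it, since otherwise there would be a three-dimensional $\mathcal N$. The null elements then span $\mathcal S'$, so by (a) all the vectors $h_\Theta(s)$ lie in a fixed plane. For any $s,s'$, the determinant of $h_\Theta(s)$ and $h_\Theta(s')$ in this plane is a quadratic form in $\Theta$ of rank at most four. It vanishes on the irreducible quadric $B=0$, so it is a multiple of $B$. As $B$ has rank five, the multiple is zero.

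Thus every $h_\Theta$ with $\Theta\in\mathcal S'$ is a function times a constant vector. The function cannot be common, for then $\Theta\mapsto h_\Theta$ would have rank at most two and its kernel would contain a non-zero null element. So $n$ is common, and likewise $n^*$. By (b) the null elements span at most two dimensions, a contradiction. Hence $\dim\mathcal S\leq4$. The loops \eqref{S3} and the knots \eqref{knot} attain the two bounds, and statement (4) is proved.

\appendix
\section{Conventions and superconformal transformations}\label{app:susy}

The $\gamma^\mu$ are the Pauli matrices. Spinors are rows, with $\chi\xi=\chi^1\xi^2-\chi^2\xi^1$ and $\chi\gamma^\mu\xi=(\chi\gamma^\mu)\xi$. In the basis $u_\pm$,
\begin{gather*}
\chi\xi=\chi_+\xi_--\chi_-\xi_+,\qquad\chi\gamma_t\xi=\chi_+\xi_-+\chi_-\xi_+,\\
(\chi\gamma^\mu)_+D_\mu=\chi_+D_t+\chi_-D,\qquad(\chi\gamma^\mu)_-D_\mu=\chi_+\bar D-\chi_-D_t .
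\end{gather*}
The fields $C_I,\bar\psi^I$ are $N_1\times N_2$ matrices, $\bar C^I,\psi_I$ are $N_2\times N_1$ matrices, and $D_\mu C=\partial_\mu C+iA_\mu C-iC\hat A_\mu$. We take the transformations from the appendix of \cite{CGMS}, with $\Theta$ equal to twice their parameter and the matter fields rescaled as in \eqref{L}. The overall sign of the spinor product is a convention, reversed by multiplying all spinors by $i$. The rules are
\begin{align*}
QA_\mu&=i\,C_I\,\Theta^{IJ}\gamma_\mu\psi_J+i\,\tilde\Theta_{IJ}\gamma_\mu\bar\psi^I\,\bar C^J,\qquad QC_K=\tilde\Theta_{KL}\bar\psi^L,\\
Q\hat A_\mu&=i\,\Theta^{IJ}\gamma_\mu\psi_J\,C_I+i\,\bar C^J\,\tilde\Theta_{IJ}\gamma_\mu\bar\psi^I,\qquad Q\bar C^K=\Theta^{KL}\psi_L,\\
iQ\bar\psi^K&=\Theta^{KL}\gamma^\mu D_\mu C_L+\epsilon^{KL}C_L+\Theta^{KL}\big(C_L\bar C^PC_P-C_P\bar C^PC_L\big)+2\Theta^{IJ}C_I\bar C^KC_J,\\
iQ\psi_K&=\tilde\Theta_{KL}\gamma^\mu D_\mu\bar C^L+\tilde\epsilon_{KL}\bar C^L-\tilde\Theta_{KL}\big(\bar C^LC_P\bar C^P-\bar C^PC_P\bar C^L\big)-2\tilde\Theta_{IJ}\bar C^IC_K\bar C^J .
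\end{align*}

\section{Circles and lines}\label{app:circle}

For constant $\kap$ the solutions of \eqref{second} are analytic. The type is therefore constant away from isolated points, across which the couplings must extend smoothly. In type I the derivation of \eqref{orbit} applies unchanged. In type II the couplings are \eqref{IIM} and \eqref{IIpq}, but the supercharge need not have the form \eqref{U}. Eqs.~\eqref{IIode} then amount to five linear algebraic equations for $\ell_3,\ell_4,y_1,\dots,y_5$, followed by a quadrature for $\lambda$.

In type III let $a=0$ and $b\neq0$. The opposite case follows from the symmetry $(a,p,q,M,\hat M)\leftrightarrow(b,p',-q',-M,-\hat M)$ of \eqref{E1}--\eqref{E5} and \eqref{ode}. Now $h=bp$ and $m=-\tilde bq'$. Eqs.~\eqref{E4} and \eqref{E5} show that $h=0$ implies $p=0$ and that $m=0$ implies $q'=0$, while \eqref{E2} gives $hq'^T=0$. There are thus three branches.

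(i) $p=q'=0$. The couplings $p'\in\ker b$ and $q\in\ker\tilde b$ are arbitrary functions. The matrices $M$ and $\hat M$ are independent solutions of $Mb=-b$, $M^T\tilde b=\tilde b$.

(ii) $h\neq0$ and $q'=0$. Write $b=y\wedge h$, so that $p\cdot y=-1$ and $p\cdot h=0$. Eqs.~\eqref{E4} and \eqref{E2} give
\[
M=\hat M=1+2yp^T+hc^T,\qquad q=(c\cdot y)\,h-(2+c\cdot h)\,y .
\]
The covector $c(s)$ and $p'(s)\in\ker b$ are arbitrary, and $p$ obeys only $\dot p\in\ker b$.

(iii) $m\neq0$ and $p=0$. Write $\tilde b=y\wedge m$, so that $y\cdot q'=1$ and $m\cdot q'=0$. Eqs.~\eqref{E5} and \eqref{E3} give
\[
M^T=\hat M^T=-1+2yq'^T+mc^T,\qquad p'=(c\cdot m-2)\,y-(c\cdot y)\,m .
\]
The vector $c(s)$ and $q(s)\in\ker\tilde b$ are arbitrary, and $q'$ obeys only $\dot q'\in\ker\tilde b$.

In each branch the remaining equations hold identically.

\end{document}
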